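# A theorem on the optimal closed-form evaluation of generalized Stieltjes constants at rational arguments and some related results

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blagouchine's theorem expresses $\gamma_1(r/m)$ by finite Fourier sums which contain, besides the $\Gamma$-function and elementary functions, the second derivative $\zeta''(0,l/m)$ of the Hurwitz $\zeta$-function. He asked whether this last ingredient can be avoided. We show that no formula of bounded complexity avoids it, and we solve the same problem for every order. Call a Fourier sum classical if its kernel is built from meromorphic functions, logarithms and algebraic operations. Then the evaluation of $\gamma_n(r/m)$ requires exactly $n$ non-classical sums, and that of $\gamma_n(r/m)-\gamma_n(1-r/m)$ exactly $n-1$. With fewer, a bounded number of elementary operations on numbers of polynomial size gives the right value for only $o(m)$ numerators, even if the formula changes with $r$ and $m$. No transcendence conjecture is assumed.

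## 1. Introduction and notations

### 1.1. Introduction

The Hurwitz $\zeta$-function $\zeta(s,x)=\sum_{l\ge0}(l+x)^{-s}$ continues meromorphically in $s$, and the generalized Stieltjes constants $\gamma_n(x)$ are defined by its expansion at the pole,
$$\zeta(1-z,x)=-\frac1z+\sum_{n=0}^\infty\gamma_n(x)\frac{z^n}{n!},\qquad \gamma_n=\gamma_n(1).\tag{1}$$
Their evaluation at rational points begins with Gauss, whose Digamma theorem reads
$$\gamma_0\Big(\frac rm\Big)=-\Psi\Big(\frac rm\Big)=\gamma+\ln 2m+\frac\pi2\operatorname{ctg}\frac{\pi r}m-\sum_{l=1}^{m-1}\cos\frac{2\pi rl}m\,\ln\sin\frac{\pi l}m,\qquad 0<r<m .$$
In 1846 Malmsten found a similar formula, containing $\ln\Gamma(l/m)$, for $\gamma_1(r/m)-\gamma_1(1-r/m)$; see [4] for the history. Blagouchine [3] observed that for $m=2,3,4,6$ the constant $\gamma_1(r/m)$ itself reduces to $\gamma$, $\gamma_1$, the $\Gamma$-function and elementary functions. He conjectured that a simple, perhaps elementary, additional function would suffice in general. In [4] he proved
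$$\begin{aligned}\gamma_1\Big(\frac rm\Big)={}&\gamma_1+(\gamma+\ln2\pi m)\Big[\gamma+\Psi\Big(\frac rm\Big)\Big]+\ln2\pi\,\ln m+\frac12\ln^2m\\&+\pi\sum_{l=1}^{m-1}\sin\frac{2\pi rl}m\,\ln\Gamma\Big(\frac lm\Big)+\sum_{l=1}^{m-1}\cos\frac{2\pi rl}m\,\zeta''\Big(0,\frac lm\Big),\end{aligned}\tag{2}$$
together with an analogue for $\gamma_2$; see also Coffey [6]. Connon [7] pointed out that an equivalent of (2) occurs in Deninger's paper of 1984 [8], and simplified the formula for all orders due to Chakraborty, Kanemitsu and Kuzumaki [5]. Bayad and Rihane [2] recently treated series with periodic coefficients.

All these works show that certain functions are sufficient. To our knowledge, none of these functions has been shown to be necessary. In particular, it was left open in [4, Sect. 2.5] whether $\zeta''$ can be eliminated from (2). The transcendence theorem of Murty and Pathak [13] for related constants is conditional and does not decide this.

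In this paper we determine, for every order, the least number of new sums in an evaluation of bounded complexity. It is $n$ for $\gamma_n(r/m)$, and $n-1$ for the reflected difference (Theorem 1, Section 2.4). Thus (2) is optimal, and in this family only the evaluations of Gauss and Malmsten can be made with the $\Gamma$-function and elementary functions. The upper bound is a rearrangement of the formulæ of [5, 7]; the lower bound is new. It allows products, quotients, exponentials and logarithms of Fourier sums, and integer parameters depending arbitrarily on $r$ and $m$. In Section 2.5 we show that $\zeta''(0,p)+\zeta''(0,1-p)$ itself has a short closed form at very few rational points. Section 3 states what remains open.

Several ideas are borrowed. Monodromy as an obstruction to closed forms is the subject of [11], and the monodromy of the Lerch and Hurwitz functions is computed in [12]. Exponentials and logarithms are treated with the differential forms of Ax and Rosenlicht [1, 16]. The passage from numbers to functions adapts the method of Pila and Wilkie [14].

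### 1.2. Notations

We write $e(t)=e^{2\pi it}$, and $\mathcal O(U)$ for the holomorphic functions on $U$. Tensor products are over $\mathbb C$ unless indicated otherwise.

A *chain* is a finite sequence of functions holomorphic in a disc, beginning with $x$, in which each further term is

- (a) an entire function of several variables evaluated at earlier terms,
- (b) a quotient of two earlier terms,
- (c) a logarithm of an earlier term, or
- (d) a root of a monic polynomial whose coefficients are earlier terms.

A function analytic on a real interval is *classical* if it is a term of a chain near each point, with at most countably many exceptions. Elementary functions, $\ln\Gamma$, polygamma and multiple $\Gamma$-functions, and their compositions are classical.

Let $\mathcal N$ be the space of finite sums of germs $t^\alpha\ln^jt\cdot\varphi(t)$ at $t=0^+$, with $\alpha\in\mathbb C$, $j\ge0$ an integer, and $\varphi$ holomorphic at $0$. A *Fourier sum* is
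$$S(r,m)=\sum_{am<l<bm}f\Big(\frac lm\Big)\,e\Big(\frac{crl}{m}+dl\Big),\tag{3}$$
where $a<b$, $c\neq0$ and $d$ are rational, the *kernel* $f$ is analytic on $(a,b)$, and $f(a+t),f(b-t)\in\mathcal N$. The sum is *classical* if $f$ is. After symmetrizing their kernels, the two sums in (2) are of this form, and the first is classical.

By *data* we mean a finite list of functions of $(r,m)$ of the following types:

- (D1) $w(m)$, an arbitrary complex sequence;
- (D2) $u(r/m)$, with $u$ classical on $(0,1)$;
- (D3) $E(r/m,1/m)$, with $E$ holomorphic on the product of $\mathbb C$ and a disc about $0$, for instance $1/\Gamma((r+1)/m)$;
- (D4) Fourier sums.

Given the data, a *closed form of complexity $k$ at $(r,m)$* is the last of a list of at most $k$ complex numbers. Each of these is an integer, or the value of one of the data, or is obtained from earlier numbers by addition, multiplication, inversion, exponentiation or any branch of the logarithm. All the numbers must have modulus at most $m^k$. Those which are inverted, or whose logarithm is taken, must have modulus at least $m^{-k}$. The list may depend on $r$ and $m$ in any way, so expressions such as $(-1)^r$ and $\lfloor (m-1)/2\rfloor$ are allowed.

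Finally, *definable* refers to the o-minimal structure of van den Dries and Speissegger [9]. It contains the restricted analytic functions, the real exponential, and $\Gamma$ on $(0,\infty)$.

## 2. Optimal evaluation of generalized Stieltjes constants at rational argument

### 2.1. Classical functions and their branches

**Lemma 1.** *Let $\Omega$ be a convex domain with finitely many points removed, and consider a chain with $\kappa$ logarithms in a disc contained in $\Omega$. Select any $\kappa+1$ of the removed points. There is a loop in $\Omega$, starting in the disc, along which every term of the chain continues analytically and returns to itself, and whose winding numbers vanish about the unselected points but not about all the selected ones.*

**Proof.** Starting from $\Omega$, we construct a connected Riemann surface over $\Omega$ on which the chain is single-valued and holomorphic. Step (a) requires nothing. For (b), delete the poles. For (c), delete the zeros of the argument and pass to a cyclic covering. For (d), delete a discrete set and pass to a finite covering.

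The winding numbers of projected loops about the removed points form a group of integer vectors, initially the full lattice. Deleting a discrete set does not change this group. A finite covering replaces it by a subgroup of finite index, and a cyclic covering lowers its rank by at most one. The final group has corank at most $\kappa$, so it contains a non-zero vector supported on the selected points. ∎

Let $\mathcal N_0\subset\mathcal N$ consist of the finite sums of terms $t^\alpha\varphi(t)$ with $\varphi$ meromorphic on all of $\mathbb C$. Put $V=(\mathcal N/\mathcal N_0)^2$, and denote classes in $V$ by square brackets. Note that $V$ is a vector space over $\mathbb C(t)$.

Fix a positive integer $Q$ and $\omega\ne0$. Call $f$ *admissible* if it is analytic on $\mathbb R\setminus Q^{-1}\mathbb Z$, satisfies $f(t+1/Q)=\omega f(t)$, and $f(t),f(-t)\in\mathcal N$. Let $f_>$ and $f_<$ be its germs to the right and to the left of $0$. Continue both by a quarter of a turn, and define the *jump* $J(f)=(J_+,J_-)\in\mathcal N^2$ by
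$$J_\pm(t)=\pm i\,\big\{f_>(\pm it)-f_<(\pm it)\big\}.\tag{4}$$

**Lemma 2.** *Let $f$ be admissible and classical on $(0,1/Q)$. Suppose that $[J(f)]=[(q(\ln t),\lambda q(\ln t))]$, where $q$ is a polynomial and $\lambda\in\mathbb C$. Then $\deg q\le0$ if $\lambda\neq-1$, and $\deg q\le1$ if $\lambda=-1$.*

**Proof.** Continuing (4) to the negative axis gives
$$f_>(te^{\pi i})-f_<(-t)=-iJ_+(te^{\pi i/2}),\qquad f_>(te^{-\pi i})-f_<(-t)=iJ_-(te^{-\pi i/2}).\tag{5}$$
Write $\operatorname{var}A=A(te^{\pi i})-A(te^{-\pi i})$. Then
$$\operatorname{var}f_>\equiv-i\Big\{q\Big(\ln t+\frac{\pi i}2\Big)+\lambda q\Big(\ln t-\frac{\pi i}2\Big)\Big\}\pmod{\mathcal N_0}.\tag{6}$$
The operator $\operatorname{var}$ maps $\mathcal N_0[\ln t]$ onto itself, because $\rho(X)\mapsto e^{\pi i\alpha}\rho(X+\pi i)-e^{-\pi i\alpha}\rho(X-\pi i)$ is surjective on polynomials. Choose $A_>\in\mathcal N_0[\ln t]$ with $\operatorname{var}A_>=\operatorname{var}f_>$. Then $f_>-A_>$ is meromorphic at $0$. Define $A_<$ by $f_<-A_<=f_>-A_>$. By (5), $A_<(-t)\in\mathcal N_0[\ln t]$.

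Let $A$ equal $A_>$ on the positive axis and $A_<$ on the negative axis. Suppose that, near some $t_0\in(0,1/Q)$, the function $f$ belongs to a chain with $\kappa$ logarithms. The difference
$$f(t)-\sum_{j=0}^{\kappa}\omega^{-j}A(t+j/Q)$$
is meromorphic in a convex neighbourhood of $[-\kappa/Q,t_0]$. Remove from a slightly smaller such neighbourhood the points $-j/Q$ and the finitely many poles of the functions involved. Lemma 1 gives integers $\nu_j$, not all zero, such that
$$\sum_{j=0}^\kappa\omega^{-j}\big((M^{\nu_j}-1)A_>\big)(t+j/Q)=0,$$
where $M$ denotes continuation once around $0$.

Take $j$ with $\nu_j\neq0$. The other terms are meromorphic at $-j/Q$, so $(M^{\nu_j}-1)A_>$ is meromorphic at $0$. Hence the part of $A_>$ with integer exponents has degree at most one in $\ln t$, and the corresponding part of $\operatorname{var}A_>$ contains no logarithm. The polynomial in braces in (6) is therefore constant, which gives the assertion. ∎

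### 2.2. Asymptotic expansions of Fourier sums

Fix the data. In (3) we may assume $c>0$, and $d=0$ if $d$ is an integer. Let $Q$ be a common denominator of the numbers $a,b,c,ac,bc,ad,bd,1/c,d/c$ for all the sums, and put $P=Q^{-1}\mathbb Z$. In Sections 2.2 and 2.3, the integers $r$ and $m$ lie in fixed classes modulo $Q$, and $\omega=e(-r/Q)$. We also fix an open disc $\Delta$, centred in $(0,1)$ and disjoint from $P$, on which the functions (D2) are holomorphic, and a compact real interval $I\subset\Delta$.

Take a non-principal ultrafilter on an infinite set of denominators $m$. Let $\mathbb K$ be the ring of sequences of polynomial growth, modulo those which are $O(m^{-N})$ for every $N$, both conditions being taken along the ultrafilter. This is Robinson's field [15]. It is complete with respect to the subspaces $\mathbb K_N$ of sequences which are $O(m^{-N})$. The element $\ln m$ is transcendental over $\mathbb C$. A *test functional* is a $\mathbb C$-linear map $\tau:\mathbb K\to\mathbb C$ vanishing on some $\mathbb K_N$. Such functionals separate the points of $\mathbb K$.

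Let $\mathcal R$ be the ring of formal series $G=\sum_jw_j\varphi_j(x)$, with $\varphi_j\in\mathcal O(\Delta)$ and $w_j\to0$ in $\mathbb K$. A series is zero if the finite sum $\tau(G)=\sum\tau(w_j)\varphi_j$ vanishes for every $\tau$.

Any sequence of points $x_m\in I$ defines, by Taylor expansion at $x=x_m+h$, a homomorphism of differential rings
$$\mathcal R\longrightarrow\mathbb L=\mathbb K((h)).\tag{7}$$
It is injective. Indeed, if $G\neq0$, then for some $N$ we can write $G=\sum_{j\le s}w_j\varphi_j$ up to terms with coefficients in $\mathbb K_N$, where the $\varphi_j$ are linearly independent and some $w_j\notin\mathbb K_N$. Some $s\times s$ matrix of derivatives of the $\varphi_j$ is invertible at $\lim x_m$, and so has a bounded inverse at $x_m$. If the image of $G$ vanished, all the $w_j$ would lie in $\mathbb K_N$.

For $p\in P$ put $\xi_p=\pm(x-p)$, with the sign which makes it positive on $I$. Let $\mathcal H$ be the space of $\varphi\in\mathcal O(\Delta)$ with the following property: there are finite combinations $\varphi_p$ of monomials $\xi_p^\alpha\ln^j\xi_p$ such that, for every $T>2$, the function $\varphi-\sum_{|p|<T}\varphi_p$ extends holomorphically to $|x|<T$. The *singular parts* $\varphi_p$ are determined modulo polynomials. The space $\mathcal H$ is closed under differentiation and integration.

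Let $\mathcal S$ be the ring of finite sums of terms $y^\alpha\ln^jy\cdot\psi(1/y)$, with $\psi\in\mathbb C((z))$. Differentiation is bijective on $\mathcal S/\mathbb C[y]$. Define $\mathcal L:\mathcal N\to\mathcal S/\mathbb C[y]$ term by term. On monomials with $\operatorname{Re}\alpha>-1$ it is the integral $\int_0^\infty A(t)e^{-2\pi ty}dt$, and on the others it is determined by
$$(\mathcal LA)'=-2\pi\,\mathcal L(tA).$$
Thus $\mathcal Lt^\alpha=\Gamma(\alpha+1)(2\pi y)^{-\alpha-1}$, except for negative integers $\alpha$, where we get a non-zero multiple of $y^{-\alpha-1}\ln y$. For $\operatorname{Re}\alpha>-1$ the degree in the logarithm is preserved. It follows that $\mathcal L$ is injective. Since division of coefficients by $\Gamma(\alpha+1)$ turns a convergent series into an entire one, we also have:

> **(L)** If $\mathcal LA$ is the sum of a polynomial multiple of $\ln y$ and of terms $y^\alpha\psi(1/y)$ with convergent $\psi$, then $A\in\mathcal N_0$.

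We say that $G=\sum w_j\varphi_j$ *has the jump* $J=(J_+,J_-)\in\mathbb K\otimes\mathcal N^2$ if all $\varphi_j$ lie in $\mathcal H$ and, for every $p\in Q\mathbb Z$, the termwise singular part of $G$ at $p$ is
$$(\mathcal LJ_+)(m\xi_p)\quad(p\le0),\qquad(\mathcal LJ_-)(m\xi_p)\quad(p>0).$$
In this case $G'$ has the jump $m\Theta J$, where $\Theta(J_+,J_-)=2\pi t\,(-J_+,J_+)$.

The expansion of a datum (D3) in powers of $1/m$ has entire coefficients, and hence jump zero. Next, for every positive integer $T$,
$$\gamma_n(x)=\sum_{0\le j<T}\frac{\ln^n(x+j)}{x+j}+\gamma_n(x+T).\tag{8}$$
Let $q_j$ be the polynomial of degree $j$ with $\mathcal L\,q_j(\ln t)=y^{-1}\ln^jy$. By (8), the function $\gamma_n(x)+\lambda\gamma_n(1-x)$ has the jump
$$m\sum_{j=0}^n\binom nj(-\ln m)^{n-j}\,\big(q_j(\ln t),\,\lambda q_j(\ln t)\big).\tag{9}$$

**Lemma 3.** *The sum (3) has, uniformly for $x=r/m\in I$, a complete asymptotic expansion in terms $m^\alpha\ln^jm\cdot\varphi(x)$. As an element of $\mathcal R$, this expansion has the jump $mJ(f^*)$, where $f^*$ is admissible. If $f$ is classical, then so is $f^*$ on $(0,1/Q)$.*

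**Proof.** Extend $f$ by zero. Put $f^*=0$ if $d\notin\mathbb Z$, and otherwise
$$f^*(t)=\frac1c\sum_{p\in P}e(rp)\,f\Big(\frac{t+p}c\Big).$$
This sum is locally finite, and $f^*$ has the stated properties. Only $p=ac$ and $p=bc$ contribute to its jump.

The quantity $\eta=cx+d$ is an integer only at points of $P$, so it stays away from the integers on $I$. If $\varphi\in C^N(\mathbb R)$ has an integrable $N$th derivative, then $N$ summations by parts give $\sum_l\varphi(l/m)e(l\eta)=O(m^{1-N})$ in Abel's sense.

Subtract from $f$ sufficiently many terms of its expansion at $a$, supported on $t>a$, and of its expansion at $b$, supported on $t<b$. What remains is a compactly supported $C^N$ function plus a smooth function whose high derivatives are integrable. Hence $S$ is asymptotic to the series of the Abel sums of the subtracted terms.

Consider a term $\mu(t-a)$, with $\mu(t)=t^\alpha\ln^jt$. Let $\vartheta\in(0,1]$ be congruent to $-am$ modulo $1$. The Abel sum is
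$$e(acr+adm)\sum_{l\ge0}\mu\Big(\frac{l+\vartheta}m\Big)e\big((l+\vartheta)\eta\big).$$
Both $\vartheta$ and the first factor are constant on our residue classes. If $\operatorname{Re}\alpha>0$, Poisson's formula transforms the sum over $l$ into
$$m\sum_{\nu\in\mathbb Z}e(\nu\vartheta)\,\widehat\mu\big(m(\eta-\nu)\big),\qquad\widehat\mu(y)=\int_0^\infty\mu(t)e(ty)\,dt,$$
the integral being taken in Abel's sense. Its coefficients therefore lie in $\mathcal H$.

If $d\notin\mathbb Z$, there is no singularity at $p\in Q\mathbb Z$. If $d=0$, the singular term is $\nu=cp$, for which $e(\nu\vartheta)=1$. The singular part is then $m\,e(acr)\,\widehat\mu(mc(x-p))$. Now $\widehat\mu(cy)$ is the Fourier transform of $c^{-1}\mu(t/c)$ on $t>0$. Rotating the path of integration shows that, for $\pm y>0$, it equals $(\mathcal LJ_\pm)(|y|)$, where $J$ is the jump (4) of this function. This is the required contribution.

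Differentiation in $\eta$ multiplies $\mu$ by $2\pi imt$, so the case $\operatorname{Re}\alpha\le0$ follows by repeated integration. The endpoint $b$ is treated in the same way. ∎

### 2.3. Relations between the expansions

Fix $p\in Q\mathbb Z$ and a bounded simply connected domain $U$ containing $\Delta$ and $p$, but no other point of $P$. Let $\mathcal R_U\subset\mathcal R$ consist of the series with $\varphi_j\in\mathcal O(U)$. Let $\mathcal A$ be the ring generated by $\mathcal R_U$ and $\mathcal O(\Delta)$. Embed $\mathbb C((z))$ in $\mathcal R$ by $z\mapsto1/(m\xi_p)$.

**Lemma 4.** *Elements of $\mathbb C((z))$ which are linearly independent over $\mathbb C(z)$ are linearly independent over $\mathcal A$.*

**Proof.** Let $\sum_\mu B_\mu\psi_\mu=0$, where $B_\mu=\sum_\nu v_\nu H_{\mu\nu}$ are finite sums with $v_\nu\in\mathcal O(\Delta)$ and $H_{\mu\nu}\in\mathcal R_U$. After multiplying by a non-zero element of $\mathcal O(U)$, we may suppose the $v_\nu$ linearly independent over the fraction field of $\mathcal O(U)$. Each $\tau(\sum_\mu H_{\mu\nu}\psi_\mu)$ belongs to that field, and hence vanishes. It is therefore enough to treat a relation $\sum H_\mu\psi_\mu=0$ with $H_\mu\in\mathcal R_U$.

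Expand $H_\mu=\sum_{j\ge0}w_{\mu j}\xi_p^j$, where all $w_{\mu j}$ lie in one $\mathbb K_N$, and write $\psi_\mu=\sum c_{\mu j}z^j$. The coefficient of $\xi_p^{\,l}$ in the relation, divided by $m^l$, gives
$$\sum_{\mu,j}w_{\mu j}\,m^{-j}c_{\mu,j-l}=0\qquad(l\in\mathbb Z).$$
Applying $\tau$, we obtain
$$\sum_\mu\Big(\sum_j\tau(w_{\mu j}m^{-j})\,z^{-j}\Big)\psi_\mu(z)=0 .$$
The inner sums are finite, so they vanish. As $\tau$ is arbitrary, all $w_{\mu j}$ are zero. ∎

Let $\mathcal C\subset\mathcal R$ be the ring generated over $\mathbb K$ by $x$, the functions (D2), and their derivatives.

**Lemma 5.** *Let $G_1,\dots,G_s\in\mathcal R$ have jumps $J_1,\dots,J_s$. If $F\in\mathcal C[X_1,\dots,X_s]$ and $F(G_1,\dots,G_s)=0$, then*
$$\sum_j\frac{\partial F}{\partial X_j}(G)\,[J_j]=0\quad\text{in }\mathcal R\otimes V .$$

**Proof.** By symmetry it suffices to treat the first components. Write
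$$\sum_j\frac{\partial F}{\partial X_j}(G)\,J_{j,+}=\sum_\mu B_\mu\otimes A_\mu,$$
with $A_\mu\in\mathcal N$ and with $B_\mu\in\mathcal R$ linearly independent over $\mathbb C$. We must show that $A_\mu\in\mathcal N_0$.

We use derivations $\delta$ of $\mathcal S$ of two kinds. The first kind is $\partial/\partial\ln y$, acting only on the powers of the logarithm. The second kind applies to the series $\psi$ a derivation of the field $\mathbb C((z))$ which vanishes on $\mathbb C(z)$. Both kinds annihilate $\mathbb C[y]$. For a fixed $\delta$ put
$$W_p=\sum_\mu B_\mu\cdot(\delta\mathcal LA_\mu)\big(m(x-p)\big),\qquad p=0,-Q,-2Q,\dots$$

*Step 1. The $W_p$ span a finite-dimensional space over $\mathbb C$.*

Let $\delta$ be of the second kind. By Lemma 4, it extends to an $\mathcal A$-linear derivation of the ring $\mathcal A\cdot\mathbb C((z))$. Each $G_j$ differs from $(\mathcal LJ_{j,+})(m\xi_p)$ by an element of $\mathcal R_U$, while $\mathcal C$, $\xi_p^\alpha$ and $\ln\xi_p$ lie in $\mathcal A$. Applying $\delta$ to $F(G)=0$ gives $W_p=0$.

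Let $\delta$ be of the first kind. In some subdisc of $\Delta$ the functions (D2) belong to one chain, with $\kappa$ logarithms say. Select any $\kappa+1$ of the points $p$, and apply Lemma 1 to a large disc with the points of $P$ removed. Let $\nu_p$ be the winding numbers of the resulting loop.

Continue the identity $F(G)=0$ termwise $l$ times along this loop. This is legitimate, since after applying any $\tau$ it is a finite identity between analytic functions. The coefficients of $F$ do not change. In the singular parts of the $G_j$, the function $\ln\xi_p$ increases by $2\pi il\nu_p$, and $\xi_p^\alpha$ is multiplied by $e(l\nu_p\alpha)$.

Only finitely many classes of $\alpha$ modulo $\mathbb Z$ occur, and the powers of logarithms are bounded. We therefore obtain a finite sum $\sum_\beta\beta^lF_\beta(l)$, with $F_\beta\in\mathcal R[l]$, which vanishes for all $l\ge0$. Every $F_\beta$ is then zero, so the identity persists when the factors $e(l\nu_p\alpha)$ are replaced by $1$. Differentiating the resulting polynomial at $l=0$ gives $\sum_p\nu_pW_p=0$. Thus any $\kappa+1$ of the $W_p$ are linearly dependent.

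*Step 2. Every $\delta\mathcal LA_\mu$ is a polynomial.*

For a test functional $\tau$ we have a finite sum
$$\tau(W_p)=W(x,p)=\sum_{\alpha,j}b_{\alpha j}(x)\,(x-p)^\alpha\ln^j(x-p),$$
with $b_{\alpha j}$ independent of $p$. Choose distinct points $x_1,x_2,\dots$ of $\Delta\cap(0,1)$ at which no non-zero $b_{\alpha j}$ vanishes. By Step 1 there is a non-trivial finite relation $\sum c_\nu W(x_\nu,p)=0$, valid for all $p=0,-Q,\dots$.

The left side is holomorphic and of polynomial growth in $\operatorname{Re}p\le0$, so it vanishes identically by Carlson's theorem. Continue it to a point $p=x_\nu$ with $c_\nu\neq0$. The other terms are holomorphic there, and hence so is $W(x_\nu,p)$. Consequently $b_{\alpha j}=0$ unless $j=0$ and $\alpha$ is a non-negative integer.

Now write $\sum B_\mu\,\delta\mathcal LA_\mu=\sum C_{\alpha j}\,y^\alpha\ln^jy$. For a given $\alpha$, let $j$ be maximal with $C_{\alpha j}\ne0$. Then $b_{\alpha j}=\tau(m^\alpha C_{\alpha j})$, which is non-zero for a suitable $\tau$. Hence only polynomial terms occur, and Step 2 follows from the independence of the $B_\mu$.

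*Step 3.* The derivation of the first kind shows that $\mathcal LA_\mu$ is a polynomial multiple of $\ln y$ plus a sum $\sum y^\alpha\psi_\alpha(1/y)$, with the $\alpha$ distinct modulo $\mathbb Z$. If some $\psi_\alpha$ were transcendental over $\mathbb C(z)$, a derivation of the second kind would send it to $1/(1-z)$, contrary to Step 2. So the $\psi_\alpha$ are algebraic, and hence convergent. By (L), $A_\mu\in\mathcal N_0$. ∎

We now pass from polynomials to elementary functions. Regard $\mathcal R$ as a subring of $\mathbb L$ by (7), and let $\mathbb L_0$ be the fraction field of $\mathcal C$. If $v,w\in\mathbb L$, $w\neq0$ and $w'=v'w$, we call $w$ an exponential of $v$, and $v$ a logarithm of $w$.

**Lemma 6.** *Let $G,G_1,\dots,G_s\in\mathcal R$ have jumps $J,J_1,\dots,J_s$. Suppose that $G$ is obtained in $\mathbb L$, from $G_1,\dots,G_s$ and elements algebraic over $\mathbb L_0$, by finitely many field operations, exponentials and logarithms. Then $[J]\in\sum_j\mathbb L\,[J_j]$ in $\mathbb L\otimes V$.*

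**Proof.** Let $\mathbb L_1$ be the differential field generated over $\mathbb L_0$ by $G$ and the $G_j$. By Lemma 5, there is an $\mathbb L_0$-linear derivation $D:\mathbb L_1\to\mathbb L\otimes V$ which sends each of these series, and each of their derivatives, to the class of its jump. Put $\partial=d/dh$ and $\nabla=\partial\otimes1+m\otimes\Theta$. Then $D\partial=\nabla D$, because the difference is a derivation vanishing on the generators.

The $\mathbb C[\Theta]$-module $V$ is torsion-free. A non-zero $X\in\mathbb L\otimes V$ therefore lies in $\mathbb L\otimes V'$ for a finitely generated free submodule $V'$, and there $\nabla$ raises the degree in $\Theta$ by exactly one. Hence
$$X,\ \nabla X,\ \nabla^2X,\dots\ \text{ are linearly independent over }\mathbb L\text{ whenever }X\ne0.\tag{10}$$

On the Kähler differentials $\Omega_{\mathbb L/\mathbb L_0}$ the operator $\partial$ acts by $\partial(v\,dw)=v'\,dw+v\,d(w')$; see [1, 16]. For each exponential or logarithm used, the form $\theta=dw/w-dv$ satisfies $\partial\theta=d(w'/w-v')=0$. Differentiating the construction of $G$ step by step, we find $F_j\in\mathbb L$ such that
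$$\chi=dG-\sum_jF_j\,dG_j$$
lies in the $\mathbb L$-span of these finitely many forms. That span is stable under $\partial$, so $\chi,\partial\chi,\partial^2\chi,\dots$ are linearly dependent.

In characteristic zero, $\mathbb L\otimes_{\mathbb L_1}\Omega_{\mathbb L_1/\mathbb L_0}$ is a subspace of $\Omega_{\mathbb L/\mathbb L_0}$, and it contains $\chi$. On this subspace $D$ induces an $\mathbb L$-linear map to $\mathbb L\otimes V$ which carries $\partial$ to $\nabla$. By (10), the image $[J]-\sum F_j[J_j]$ of $\chi$ is zero. ∎

### 2.4. The least number of non-classical sums

We can now state the main result.

**Theorem 1.** *Let $n\ge1$, $\lambda\in\mathbb C$, and $g(x)=\gamma_n(x)+\lambda\gamma_n(1-x)$. Put $n^*=n$ if $\lambda\ne-1$, and $n^*=n-1$ if $\lambda=-1$.*

*(a) There are data with $n^*$ non-classical Fourier sums, and an integer $k$, such that $g(r/m)$ is a closed form of complexity $k$ for all $0<r<m$.*

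*(b) For any data with fewer than $n^*$ non-classical Fourier sums, and any $k$, the number $g(r/m)$ is a closed form of complexity $k$ for only $o(m)$ numerators $0<r<m$.*

*More precisely, in case (b) there is an integer $Q$, depending only on the data, with the following property. For every $k$, every $\varepsilon>0$ and every compact interval $I\subset(0,1)\setminus Q^{-1}\mathbb Z$, there is $N$ such that, for all large $m$, at most $m^\varepsilon$ fractions $r/m\in I$ have $g(r/m)$ within $m^{-N}$ of a closed form of complexity $k$.*

**Proof of (a).** As in [5, 7], we start from Hurwitz's functional equation, written as
$$m^z\zeta\Big(1-z,\frac rm\Big)=\zeta(1-z)+\sum_{l=1}^{m-1}K\Big(z,\frac lm\Big)e\Big(\frac{rl}m\Big),$$
$$K(z,t)=\frac{\Gamma(z)}{(2\pi)^z}\Big\{e^{-\pi iz/2}\zeta(z,t)+e^{\pi iz/2}\zeta(z,1-t)\Big\}=\sum_{j\ge0}K_j(t)\frac{z^j}{j!}.$$
There is no pole in $K$, since $\zeta(0,t)=\frac12-t$. Comparison with (1) gives
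$$\gamma_n\Big(\frac rm\Big)=\frac{(-1)^n\ln^{n+1}m}{n+1}+\sum_{j=0}^n\binom nj(-\ln m)^{n-j}\Big\{\gamma_j+\sum_{l=1}^{m-1}K_j\Big(\frac lm\Big)e\Big(\frac{rl}m\Big)\Big\}.\tag{11}$$
For $n=1$ this is equivalent to (2).

The formula for $g$ has the kernels $K_j(t)+\lambda K_j(1-t)$, $0\le j\le n$. They have the required endpoint behaviour, because $\zeta(z,t)=t^{-z}+\zeta(z,1+t)$. The kernel $K_0(t)=-\ln(2\sin\pi t)+\pi i(t-\frac12)$ is classical. Moreover,
$$K(z,t)-K(z,1-t)=-2i\,\frac{\Gamma(z)}{(2\pi)^z}\sin\frac{\pi z}2\,\big\{\zeta(z,t)-\zeta(z,1-t)\big\},$$
so $K_1(t)-K_1(1-t)$ is classical by Lerch's identity $\zeta'(0,t)=\ln\Gamma(t)-\frac12\ln2\pi$. This leaves $n^*$ kernels, all of them non-classical by (b).

**Proof of (b).** The bound $o(m)$ follows from the precise statement, since finitely many intervals $I$ cover all but an arbitrarily short part of $(0,1)$.

Take $Q$ as in Section 2.2, and suppose that the precise statement fails. Then there are infinitely many $m$, and exponents $N_m\to\infty$, such that more than $m^\varepsilon$ fractions $r/m\in I$ have $g(r/m)$ within $m^{-N_m}$ of a closed form. Subdivide $I$, pass to a subsequence, and replace $\varepsilon$ by $\varepsilon/2$. We may then assume that we are in the setting of Section 2.2, and that all these closed forms use the same sequence of operations and data. Only their integers vary. We shall derive an identity in $\mathbb L$.

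*Step 1. An algebraic arc.* Fix $N$. Each operation magnifies a sufficiently small error by at most a fixed power of $m$. We may therefore replace the data (D3) and (D4) by partial sums of their expansions, with length depending on $N$, so that for large $m$ the final result is still within $m^{-N}$ of $g(r/m)$.

Next write every logarithm as its principal value plus $2\pi iy$. Write every exponential as $e^{Z-2\pi iy}$, with $|\operatorname{Im}Z-2\pi y|\le\pi$. Here each $y$ is a new integer of polynomial size. We obtain a fixed sequence of definable operations, applied to $x=r/m$ and to a vector $\mathbf y\in\mathbb Z^s$. All intermediate values $Z_\nu$, including the entries of $\mathbf y$, satisfy the size conditions with some integer $C$ in place of $k$. Neither $C$ nor $s$ depends on $N$.

Let $X_m$ be the set of all real $(x,\mathbf y)\in I\times[-m^C,m^C]^s$ at which these operations are defined, satisfy the same bounds, and give $g(x)$ to within $m^{-N}$. For fixed $N$, the sets $X_m$ belong to one definable family. Its parameters are $m$, the values of the data (D1), and the finitely many coefficients $m^\alpha\ln^jm$.

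Divide $\mathbf y$ by $H=m^C$ and apply Lemma A of the Appendix. For large $m$, the set $X_m$ contains the graph of a semialgebraic map $\mathbf y(x)$ over an interval of length $m^{-\sigma}$. The essential point is that $\sigma$ and the complexity of this map are bounded independently of $N$.

*Step 2. Derivatives along the arc.* Let a real function from a definable family be bounded by $B$ on an interval of length $\rho$. By o-minimality, it is $C^N$ outside a bounded number of points. For $1\le j\le N$, the set where its $j$th derivative exceeds $mB\rho^{-j}$ in modulus consists of a bounded number of intervals. By the mean value theorem for $j$th differences, each of them has length $O(\rho m^{-1/j})$.

Apply this to the real and imaginary parts of all the $Z_\nu$, and of the difference between the final result $Z$ and $g$. For large $m$ we find a point $x_m$ near which these functions are $C^N$ and at which
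$$|Z_\nu^{(j)}(x_m)|\le2m^{1+C+\sigma j},\qquad|(Z-g)^{(j)}(x_m)|\le2m^{1-N+\sigma j}\qquad(0\le j\le N).\tag{12}$$

*Step 3. Passage to $\mathbb L$.* Now let $N$, and the lengths of the partial sums, tend to infinity sufficiently slowly with $m$. By (12), the Taylor coefficients of each $Z_\nu$ at $x_m$ define an element of $\mathbb K[[h]]$, and $Z=g$ there.

The partial sums become the images under (7) of the complete expansions. The data (D1) and (D2) become elements of $\mathcal C$. Each entry of $\mathbf y(x)$ satisfies, together with $x$, a polynomial equation of bounded degree. Normalizing its largest coefficient to $1$ gives a non-zero polynomial over $\mathbb K$, so this entry becomes algebraic over $\mathbb K(x)$.

Sums, products, inverses and the relations $w'=v'w$ pass to $\mathbb L$. The argument of a logarithm is non-zero in $\mathbb L$ by the size condition. An exponential which becomes zero lies in $\mathbb L_0$. Thus Lemma 6 applies to $G=g$.

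*Step 4. Counting the sums.* Let $V_1\subset V$ be the complex span of the classes $[J(f^*)]$ of all the Fourier sums. Let $V_0$ be the span of those of the classical sums. By hypothesis, $\dim V_1/V_0<n^*$.

By Lemmas 3 and 6, the class of (9) lies in $\mathbb L\otimes V_1$. The elements $m\ln^jm$ of $\mathbb L$ are linearly independent over $\mathbb C$. Therefore
$$[(q_j(\ln t),\lambda q_j(\ln t))]\in V_1\qquad(0\le j\le n).$$
Some non-trivial combination of the $n^*$ classes with $j>n-n^*$ must then lie in $V_0$. So there are an admissible classical function $f$ and a polynomial $q$, of degree greater than $n-n^*$, with $[J(f)]=[(q(\ln t),\lambda q(\ln t))]$. This contradicts Lemma 2. ∎

The case $n=1$, $\lambda=0$ answers the question of [4] for formulæ of bounded complexity.

**Corollary.** *Suppose that all Fourier sums in the data are classical, for instance that their kernels are built from the $\Gamma$-function and elementary functions. Then closed forms of any fixed complexity give $\gamma_1(r/m)$ for only $o(m)$ numerators. In particular, they give all the values $\gamma_1(r/m)$, $0<r<m$, for only finitely many $m$.*

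**Nota Bene.** The data (D1) include $\gamma$, $\gamma_1$ and any other constants, so no finite supply of new constants helps. Nor does it help to restrict $m$ to primes or to any other infinite set.

Some condition at the endpoints of the kernels is needed for the precise form of Theorem 1. Indeed, multiply the logarithmic singularity of $K_1$ at $0$ by the elementary function $\chi(t)=(1+e^{1/(1-t)-1/t})^{-1}$, and that at $1$ by $\chi(1-t)$. The sum of these products differs from $K_1$ by a smooth periodic function. On $I$, it reproduces the corresponding sum in (11) up to a constant and an error smaller than every power of $1/m$.

### 2.5. Remarks on the sum $\zeta''(0,p)+\zeta''(0,1-p)$

Put $R(x)=\zeta''(0,x)+\zeta''(0,1-x)$. It was suggested in [4, Sect. 2.5] that this function might simplify at rational points. In the next theorem the $\Gamma$-function may occur anywhere in the formula.

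**Theorem 2.** *Take data of type (D1), and allow in closed forms the further operation $Z\mapsto\ln\Gamma(Z)$ for $Z>0$. Let $G=R$, or $G=\gamma_n$ with $n\ge1$. For every $k$ and $\varepsilon>0$, the number $G(r/m)$ is a closed form of complexity $k$ for only $O(m^\varepsilon)$ numerators $0<r<m$.*

**Proof.** The functions $R(x)-\ln^2x-\ln^2(1-x)$ and $\gamma_n(x)-x^{-1}\ln^nx$ are analytic on $[0,1]$, so $G$ is definable on $(0,1)$. Suppose that the bound fails. Step 1 of the preceding proof, now with exact equality, gives an arc on which $G$ is obtained from algebraic functions of $x$ by the allowed operations. On a smaller interval all the intermediate functions are analytic. Hence $G$ belongs to a chain, with $\kappa$ logarithms say.

Apply Lemma 1 with the points $0,-1,\dots,-\kappa$. By (8) and its analogue for $\zeta''(0,x)$, we obtain
$$\sum_{j=0}^\kappa\big((M^{\nu_j}-1)A\big)(x+j)=0,$$
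where $A(t)=\ln^2t$ or $A(t)=t^{-1}\ln^nt$, and some $\nu_j\ne0$. The corresponding term is singular at $x=-j$, while the others are holomorphic there. This is impossible. ∎

**Nota Bene.** Suppose that, for all $0<r<m$,
$$\gamma_1\Big(\frac rm\Big)=a_m(0)+\sum_{l=1}^{m-1}\Big\{a_m(l)\cos\frac{2\pi rl}m+b_m(l)\sin\frac{2\pi rl}m\Big\}.$$
By (2), the Digamma theorem and Fourier inversion, the quantity
$$a_m(l)+a_m(m-l)-R\Big(\frac lm\Big)-2(\gamma+\ln2\pi m)\ln\sin\frac{\pi l}m$$
does not depend on $l$. By Theorem 2, for large $m$ the $a_m(l)$ cannot all be closed forms of fixed complexity in the $\Gamma$-function and elementary functions. For formulæ of this shape, therefore, no endpoint condition is needed, and the coefficients may depend on $l$ and $m$ separately.

## 3. What remains open

Theorem 1 is sharp in the number of non-classical sums, for every $n$ and $\lambda$. It does not exclude an accidental evaluation of one particular number, such as $\gamma_1(1/5)$. Nor does it cover nested sums, or formulæ with no bound on their length and on the size of their integers. Without the size bound, part (b) would imply that $\gamma_1(r/m)$ is irrational for almost all $r$, which to our knowledge has not been proved. The unrestricted arithmetical form of Blagouchine's question thus remains a problem of transcendence theory.

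## Appendix A. A counting lemma

The *complexity* of a semialgebraic set is a bound for the number and the degrees of the polynomials defining it. We use the parametrization theorem of Pila and Wilkie [14]: for every $\nu$, each set of dimension at most $j$ in a definable family of subsets of a cube is covered by boundedly many images of $C^\nu$ maps on $(0,1)^j$, whose derivatives up to order $\nu$ are uniformly bounded.

Points near definable sets were counted by Habegger [10], with exponents depending on the set. We need exponents which do not depend on it.

**Lemma A.** *For every $s\ge0$ and $\varepsilon>0$ there are $\sigma$ and $D$ with the following property. For each definable family of sets $X\subset[-1,1]^{1+s}$ there is a constant $c$ such that, for every member $X$ and every integer $H\ge2$, one of the following holds:*

- *the points of $X\cap H^{-1}\mathbb Z^{1+s}$ have at most $cH^\varepsilon$ distinct first coordinates;*
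- *$X$ contains the graph of a semialgebraic map of the first coordinate, of complexity at most $D$, over an interval of length $H^{-\sigma}$.*

**Proof.** We begin with a claim. Given $d$ and $\varepsilon$, there are $b$ and $\sigma$ such that, for any definable family of sets $B\subset[-1,1]^d$ of dimension less than $d$, the points of $H^{-1}\mathbb Z^d$ within $H^{-\sigma}$ of $B$ lie on $O(H^\varepsilon)$ algebraic hypersurfaces of degree at most $b$.

This is clear for $d=1$, so let $d\ge2$. Let $\mu=\binom{b+d}d$ be the number of monomials of degree at most $b$. Parametrize $B$ by sufficiently smooth maps, and cut the parameter cubes into cubes of side at most $\rho=H^{-\varepsilon/d}$. This covers $B$ by $O(H^\varepsilon)$ pieces.

By Taylor's formula, the determinant of the $\mu$ monomials at $\mu$ points of one piece is $O(\rho^\beta)$. Here $\beta$ is the sum of the degrees of the first $\mu$ monomials in $d-1$ variables, so $\beta\gg\mu^{d/(d-1)}$. Choose $b$ so large that $\varepsilon\beta/d>b\mu$, and put $\sigma=b\mu+1$.

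At lattice points within $H^{-\sigma}$ of the piece, the determinant is $O(\rho^\beta+H^{-\sigma})$ and belongs to $H^{-b\mu}\mathbb Z$. It therefore vanishes for large $H$, and all these points lie on one hypersurface. The claim follows, and only the implied constant depends on the family.

We now prove the lemma for $X\cap W$, where $W$ is semialgebraic of bounded complexity, by induction on $\dim W$. Decompose $W$ into boundedly many cylindrical cells of bounded complexity. A cell on which the first coordinate is constant contributes one value. Any other cell is mapped bijectively onto an open subset of some $\mathbb R^d$ by a coordinate projection which retains the first coordinate. Let $X'$ be the image of the part of $X$ in this cell.

If $X'$ contains a segment of length $H^{-\sigma}$ parallel to the first axis, its lift to the cell is the required graph. Otherwise every point of $X'$ is within $H^{-\sigma}$ of the boundary of $X'$, which has dimension less than $d$. By the claim, applied with $\varepsilon/2$, the lattice points of $X'$ lie on $O(H^{\varepsilon/2})$ hypersurfaces. Their preimages in the cell have smaller dimension and bounded complexity. Apply the induction hypothesis, with $\varepsilon/2$, to each of them. All exponents and complexities which arise depend only on $s$ and $\varepsilon$. ∎
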